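\documentclass[12pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bdd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Tunnels of $1$-genus $1$-bridge knots]
{The unknotting tunnels of a\\ $1$-genus $1$-bridge knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a $1$-genus $1$-bridge splitting torus of a knot $K$ in $S^3$.
We prove that every unknotting tunnel of $K$ either comes from some
$1$-genus $1$-bridge splitting or can be levelled in $H$.
This removes two of the four conclusions in a theorem of Goda and Hayashi.
When $K$ is hyperbolic and not $2$-bridge, we show that $K$ has at most two
$1$-genus $1$-bridge splittings, we list all its unknotting tunnels,
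and we prove that there are at most five.
\end{abstract}

\maketitle

\section{Introduction}

Let $t$ be an arc properly embedded in a solid torus $V$.
A {\it canceling disk\/} of $t$ is a disk in $V$ bounded by $t$ and an arc in $\bdd V$.
We call the latter arc a {\it shadow\/} of $t$, and call $t$ {\it trivial\/} if it has a shadow.
A {\it $(1,1)$-splitting\/} of a knot $K\subset S^3$ is a Heegaard torus $H$ which cuts
$(S^3,K)$ into two solid tori with trivial arcs, $(V_1,t_1)$ and $(V_2,t_2)$.
A {\it $(2,0)$-splitting\/} is a genus two Heegaard surface $G$, with sides $W_1$ and $W_2$,
such that $W_1=N(K\cup\gamma)$ for an arc $\gamma$ with $\gamma\cap K=\bdd\gamma$.
The arc $\gamma$ is an {\it unknotting tunnel}.
We count splittings, and hence tunnels, up to isotopy in $(S^3,K)$.
Throughout, $\{i,j\}=\{1,2\}$.

Each $(1,1)$-splitting gives two $(2,0)$-splittings, with $W_1=V_i\cup N(t_j)$.
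The splittings obtained in this way are exactly the {\it meridionally stabilized\/} ones:
those for which a disk in $W_1$ meeting $K$ once and a disk in $W_2$ have boundaries crossing once.
As in \cite{CM1}, we call the other $(2,0)$-splittings {\it regular}.

The tunnels of torus knots \cite{BRZ,Mo}, satellite knots \cite{MS}, $2$-bridge knots \cite{K}
and the pretzel knot $P(-2,3,7)$ \cite{HS} have been classified.
For a general $(1,1)$-knot, Goda and Hayashi \cite{GH1,GH2} proved that one of four
conclusions holds. Two of them are (1) and (2) of Theorem \ref{thm:main} below.
In the third, $H$ bounds a neighborhood of a core of $W_2$ together with an uncontrolled arc.
In the fourth, $H$ has a satellite diagram of longitudinal slope, and nothing is said about $G$.
They asked what happens in these last two cases.
Hayashi's comparison of two $(1,1)$-splittings \cite{Hy2} leaves two similar cases open.
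Johnson \cite{J} bounded the distance of a tunnel of a $(1,1)$-knot and asked whether tunnels can be
levelled in an unknotted torus.
Cho and McCullough \cite{CM3,CM4} constructed many regular tunnels of $(1,1)$-knots.
In \cite{CM4} they also listed the observed patterns for the set of tunnels of a knot,
some found by computer by Berge, and raised the problem of whether the list is complete.

We show that the third and fourth conclusions can be deleted.

\begin{theorem}\label{thm:main}
Let $H$ be a $(1,1)$-splitting and $G$ a $(2,0)$-splitting of a knot $K$ in $S^3$.
Then at least one of the following holds.
\begin{enumerate}
\item $G$ is meridionally stabilized.
\item After an isotopy, $W_1=N(K\cup\gamma)$ for an arc $\gamma\subset H$
which meets a shadow of $t_1$ or of $t_2$ only in its endpoints.
\end{enumerate}
\end{theorem}

To state the finer results, let $m_i\subset H$ be the boundary of the meridian disk of $V_i$
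disjoint from $t_i$, and let $w_i(a)\ge 0$ be the winding number in $V_i$ of a loop $a\subset H$.
Suppose that a non-separating loop $a\subset H-K$ misses a shadow of $t_i$.
Let $Y_i(a)\subset V_i$ be a collar of the annulus $H-N(a)$ which contains the corresponding
canceling disk, and put
\[ W(a,i)=Y_i(a)\cup N(t_j). \]
If $W_1$ is isotopic to $W(a,i)$, then (2) holds: choose $\gamma$ so that its union with the shadow
is a core of $H-N(a)$.
If $w_i(a)\ge2$, $w_j(a)=1$, and $a$ also misses a shadow of $t_j$,
then $\bdd Y_i(a)$ is again a $(1,1)$-splitting, as noted in \cite{GH1}.
We call it a {\it flip\/} of $H$.

\begin{theorem}\label{thm:flip}
Let $H$ be a $(1,1)$-splitting of a hyperbolic knot $K$ which is not $2$-bridge.
Every $(1,1)$-splitting of $K$ is isotopic to $H$ or to a flip of $H$, and $H$ has at most one flip.
\end{theorem}

\begin{theorem}\label{thm:list}
Let $K$ and $H$ be as in Theorem \ref{thm:flip}. The $(2,0)$-splittings of $K$ are exactly the following:
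\begin{enumerate}
\item[(a)] those derived from $H$, and from its flip if it has one;
\item[(b)] the surfaces $\bdd W(a,i)$, where $a$ misses a shadow of $t_i$, $w_1(a)\ge2$, $w_2(a)\ge 2$, and either
\begin{enumerate}
\item[(i)] some shadow of $t_j$ crosses $a$ exactly once, or
\item[(ii)] some arc in $H$ joining the two points of $K\cap H$ misses $a$ and crosses $m_j$ exactly once.
\end{enumerate}
\end{enumerate}
At most two of these are regular, and at most one is regular if $H$ has a flip.
In particular, $K$ has at most five unknotting tunnels.
\end{theorem}

A torus knot has at most three tunnels \cite{BRZ,Mo}.
A $2$-bridge knot has at most six, and six occurs \cite{K,MS}.
A satellite knot has at most four up to homeomorphism \cite{MS}. Hence:

\begin{corollary}
A $(1,1)$-knot in $S^3$ has at most six unknotting tunnels up to homeomorphism.
If it is not a satellite knot, it has at most six up to isotopy, and only $2$-bridge knots attain six.
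\end{corollary}

We do not determine all the isotopies among the entries of the list in Theorem \ref{thm:list}.
Nor do we treat knots in lens spaces, or knots with no $(1,1)$-splitting.

As in \cite{GH1}, we use the labelling method of Rubinstein and Scharlemann \cite{RS}
and Kobayashi and Saeki \cite{KS}. We also use the count of essential saddles familiar from \cite{BS,ST}.
The new point is to require that $H$ cut $G$ into two halves of equal Euler characteristic.
This survives the removal of parallel annuli, and it excludes the position of the third conclusion.
Sections \ref{sec:torus}--\ref{sec:weak} are preparatory, and Section \ref{sec:balanced} produces the position.
Theorem \ref{thm:main} is proved in Section \ref{sec:20}.
Theorems \ref{thm:flip} and \ref{thm:list} are proved in Sections \ref{sec:11} and \ref{sec:count}.

\section{Surfaces in a solid torus with a trivial arc}\label{sec:torus}

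We regard the points of a surface which lie on the knot or arc as punctures.
A loop is {\it trivial\/} if it bounds an unpunctured disk in the surface,
{\it peripheral\/} if it bounds a once-punctured disk, and {\it essential\/} otherwise.
A {\it c-disk\/} for a surface is a disk with at most one puncture which meets the surface exactly
in its boundary, an essential loop.
It is a {\it compressing disk\/} if it has no puncture, and a {\it meridional disk\/} otherwise.
Products and parallelisms are those of pairs, with the arcs vertical.

In this section $t$ is a trivial arc with endpoints $p,q$ in a solid torus $V$,
and we drop the index from $m_i$, $w_i$ and $Y_i$.
A separating essential loop cuts $\bdd V$ into a twice-punctured disk $P$ and a one-holed torus $T$.
Two disjoint non-parallel non-separating loops cut it into once-punctured annuli $R\ni p$ and $R'\ni q$.
Among three disjoint essential loops, two are parallel.

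We use the following standard facts; see \cite{Hy2,Sa}.
The loop $m$ is unique up to isotopy. The shadows are the arcs from $p$ to $q$ which miss $m$.
The boundary of a compressing disk of $\bdd V$ is $m$ or the boundary of a neighborhood of a shadow.
The other essential loops missing $m$ are the boundaries of meridional disks.
Cutting along a meridional disk gives a trivial $2$-string tangle.
A once-punctured disk with peripheral boundary is $\bdd$-parallel.
Finally, a connected incompressible surface with boundary, other than a disk with at most one puncture,
is $\bdd$-compressible along a disk which misses $t$ and whose two boundary arcs are essential
\cite[Lemma 2.10]{Hy2}.

We call the frontier of $Y(a)$ a {\it cap}. It is $\bdd$-parallel if $w(a)=1$.
Two different shadows fill $\bdd V-m$, so $Y(a)$ is determined by $a$ when $a\ne m$.

\begin{lemma}\label{lem:annulus}
An incompressible annulus $A$ disjoint from $t$ is $\bdd$-parallel, or is a cap with $w(a)\ge2$,
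or is the frontier of $N(t)$, or joins a peripheral loop to the boundary of a meridional disk.
\end{lemma}

\begin{proof}
A $\bdd$-compression shows that $A$ is a disk $D$ with a band attached along an arc in $\bdd V$.
No loop of $\bdd A$ is trivial or parallel to $m$.
If $\bdd D$ is trivial, then $A$ is $\bdd$-parallel.
If $\bdd D=m$, the band cuts off one puncture, and we get the last case.
If $\bdd D$ is separating and essential, a band in $P$ gives the frontier of $N(t)$, and a band in $T$ gives a cap.
\end{proof}

Consider a solid torus $U$ with an arc $k$, whose boundary is divided into a twice-punctured disk $P'$
and a one-holed torus $T'$. We call $U$ {\it tubular\/} if $U=N(k\cup\delta)$ for an arc $\delta\subset P'$.
Equivalently, $U-N(k)$ is a product $T'\times[0,1]$.

\begin{lemma}\label{lem:sep}
Let $\Pi$ be a surface in $V$ bounded by a separating essential loop $s$ which bounds no compressing disk.
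Let $U$ be the side of $\Pi$ containing $P$, and $U'$ the side containing $T$.
\begin{enumerate}
\item Let $\Pi$ be a twice-punctured disk. Then $U$ is a trivial tangle.
Moreover, $U$ is a product between $\Pi$ and $P$, or $U'$ is tubular.
\item Let $\Pi$ be a one-holed torus disjoint from $t$.
If $\Pi$ is $\bdd$-compressible in $U$, then $U$ is tubular.
If it is $\bdd$-compressible in $U'$, then $U$ is isotopic to $V$ or to some $Y(a)$ with $w(a)\ge2$.
At least one of these cases occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\Pi$ is incompressible, hence $\bdd$-compressible.

(1) A $\bdd$-compression gives two once-punctured disks.
If it is made in $U$, they are $\bdd$-parallel, and $U$ is a product.
If it is made in $U'$, they are parallel meridional disks, and $U'$ is the slab between them with a $1$-handle
attached along $T$. Then $U'$ is tubular, and $U$ is $V$ cut along a meridional disk.

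(2) A $\bdd$-compression in $U$ gives the frontier of $N(t)$, by Lemma \ref{lem:annulus}. So $U$ is tubular.
One in $U'$ gives an annulus with non-separating boundary, which is $\bdd$-parallel or a cap.
We recover $U$ from the side of this annulus containing $t$ by cutting a groove along an arc in $\bdd V$.
\end{proof}

\begin{lemma}\label{lem:pants}
Let $\Pi$ be a pair of pants disjoint from $t$ whose boundary loops are essential and bound no c-disks in $V$.
Then $\Pi$ is $\bdd$-parallel, or a loop $a$ of $\bdd\Pi$ misses a shadow and has $w(a)\ge2$.
\end{lemma}

\begin{proof}
A $\bdd$-compression gives one or two incompressible annuli, each having a loop of $\bdd\Pi$ in its boundary.
By Lemma \ref{lem:annulus} we may assume that they are $\bdd$-parallel.
The band which recovers $\Pi$ lies outside the regions of parallelism, since otherwise
a loop of $\bdd\Pi$ would be trivial. Thus $\Pi$ is $\bdd$-parallel.
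\end{proof}

\begin{lemma}\label{lem:punctured}
Let $\Pi$ be a once-punctured annulus bounded by non-parallel non-separating loops $a,a'$.
Suppose that neither loop bounds a c-disk in either of the two pieces into which $\Pi$ cuts $V$.
Then one piece is a product, or the following holds after renaming the loops.
\begin{itemize}
\item The loop $a'$ misses a shadow of $t$, and $w(a')\ge2$.
\item One piece, the {\it inner\/} one, is isotopic to $Y(a')$, and $a'$ has winding number one in it.
The other, the {\it outer\/} one, is a solid torus in which $a'$ has winding number $w(a')$.
\item In each piece the subarc of $t$ has a shadow missing $a'$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\Pi$ is $\bdd$-compressible in the piece $U$ containing $R$.
If the compressing arc joins $a$ to $a'$, we obtain a once-punctured disk with peripheral boundary, and $U$ is a product.
Otherwise the arc has both ends on $a$, say. We obtain a once-punctured disk and an annulus $A$.
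The two new boundary loops are a peripheral loop and a loop parallel to $a'$.
By hypothesis the disk is bounded by the peripheral one, so it cuts off a ball with an unknotted arc.
Now $U$ is a boundary connected sum of this ball and the solid torus cut off by $A$.
If $A$ is $\bdd$-parallel, then $U$ is a product.
Otherwise $A$ is a cap by Lemma \ref{lem:annulus}, and $U$ is the outer piece.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that two disjoint non-parallel non-separating loops $a,a'$ each miss some shadow.
Then $V$ is a product between $R$ and $R'$. In particular $w(a)=1$.
\end{lemma}

\begin{proof}
If $w(a)=0$, both loops would be parallel to $m$. So $w(a)\ge1$.
Put all loops and arcs in minimal position. Both $a$ and $m$ lie in the one-holed torus complementary to a shadow,
so they meet in exactly $w(a)$ points. The same holds for $a'$.
Thus $a\cup a'$ cuts the annulus $\bdd V-m$ into a cycle of $2w(a)$ rectangles.
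The two shadows show that the rectangles containing $p$ and $q$ are adjacent both across $a'$ and across $a$.
Hence $w(a)=1$. Cutting along the disk bounded by $m$ exhibits the product.
\end{proof}

\section{Annuli in a handlebody of genus two}\label{sec:handlebody}

A splitting of either kind is {\it weakly $K$-reducible\/} if it has c-disks on opposite sides with disjoint boundaries.
Otherwise it is {\it strongly $K$-irreducible}.
By \cite[Propositions 2.9 and 2.14]{GHY}, a weakly $K$-reducible $(2,0)$-splitting in $S^3$ is meridionally stabilized
unless $K$ is trivial or composite. Tunnel number one knots are prime \cite{S1}.
So regular splittings are strongly $K$-irreducible.

We will also need a theorem of Gordon \cite{G}: if attaching $2$-handles to a handlebody along any subset
of a set of disjoint loops gives a handlebody, then the loops have a system of disjoint dual disks.

In this section $G$ is a regular $(2,0)$-splitting, and $K$ is neither trivial nor a torus knot.
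Let $\tau$ be the cocore of the tunnel. It is the only non-separating compressing disk in $W_1-K$,
and the separating ones can be made disjoint from it.
If $\sigma$ is a meridional disk in $W_1$, then
\begin{equation}\label{eq:knotted}
\text{$W_1$ cut along $\sigma$ is a knotted solid torus.}
\end{equation}
Otherwise $W_2\cup N(\sigma)$ would be a solid torus, and Gordon's theorem would show that $G$ is meridionally stabilized.

Call a loop {\it toral\/} if it is a trivial knot or a torus knot in $S^3$.
A toral loop on the boundary of a knotted solid torus has winding number at most one in it.

\begin{lemma}\label{lem:handlebody}
\begin{enumerate}
\item An essential toral loop in $G$ which misses $\tau$ bounds a c-disk in $W_1$.
\item An annulus in $W_1-K$ whose boundary loops are essential, are toral and bound no c-disks in $W_1$ is $\bdd$-parallel.
\item No annulus in $W_2$ joins the boundary of a meridional disk in $W_1$ to a loop not parallel to it.
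\end{enumerate}
\end{lemma}

\begin{proof}
(1) The loop lies on $\bdd N(K)$. Its winding number there is zero, since $K$ is not toral.

(2) The annulus $A$ is incompressible, hence $\bdd$-compressible \cite[Lemma 3.10]{GHY}.
If $A$ is not $\bdd$-parallel, a $\bdd$-compression gives a compressing disk $D$ disjoint from $A$.
By (1), $D$ is separating and $A$ lies in the solid torus $U$ cut off by $D$ which misses $K$.
By (\ref{eq:knotted}), $U$ is knotted, so the loops $\bdd A$ are longitudes of $U$.
Then $A$ is parallel to both annuli of $\bdd U-\bdd A$, and one of them misses $D$.

(3) Compressing or $\bdd$-compressing the annulus would show that $G$ is weakly $K$-reducible.
\end{proof}

\section{Strongly $K$-irreducible splittings}\label{sec:weak}

By \cite[Lemma 3.2]{Hy2}, every $(1,1)$-splitting of a knot in $S^3$ which is neither trivial nor $2$-bridge
is strongly $K$-irreducible.

\begin{lemma}\label{lem:strong}
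Let $H$ be a $(1,1)$-splitting of a hyperbolic knot which is not $2$-bridge.
\begin{enumerate}
\item No shadow of $t_1$ and shadow of $t_2$ have disjoint interiors.
\item A non-separating loop which bounds a c-disk in $V_i$ meets $m_j$, and each shadow of $t_j$, at least twice.
\item No loop $a$ with $w_1(a),w_2(a)\ge2$ misses a shadow of $t_1$ and a shadow of $t_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $K$ would be isotopic into $H$.

(2) By strong $K$-irreducibility the loop $e$ misses no shadow of $t_j$. It has algebraic intersection $\pm1$ with $m_j$.
If $e$ meets $m_j$ once, the disk $H-(e\cup m_j)$ contains a shadow of $t_j$, a contradiction.
If $e$ meets a shadow once, then it is an arc in the complementary one-holed torus, so it can be made to meet $m_j$ once.

(3) Otherwise $K$ lies in the knotted solid torus $Y_1(a)\cup Y_2(a)$, and its exterior there is a $2$-bridge link exterior.
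If the link is split, $K$ is trivial. If it is the Hopf link, $K$ is a torus knot. Otherwise $K$ is a satellite knot.
\end{proof}

\begin{lemma}\label{lem:flip}
Suppose that $w_i(a)\ge2$ and that $G=\bdd Y_i(a)$ is a $(1,1)$-splitting.
Then $G$ is a flip of $H$, and $H$ is a flip of $G$.
\end{lemma}

\begin{proof}
As $Y_i(a)$ is unknotted, $w_j(a)=1$. The annulus $N(a)\subset H$ lies in the other solid torus bounded by $G$.
It cuts this solid torus into $V_j$ and $V_i-Y_i(a)$.
It is incompressible, and it is not $\bdd$-parallel because $w_i(a)\ge2$.
By Lemma \ref{lem:annulus} it is a cap, and $V_j$ is the collar it cuts off.
So $a$ misses a shadow of $t_j$ in $V_j$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:nesting}
Let $G$ be a splitting of either kind of a non-trivial knot $K$.
If an essential loop in $G$ bounds a disk in $S^3-K$ transverse to $G$, then it bounds a compressing disk of $G$.
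\end{lemma}

\begin{proof}
A genus two Heegaard splitting of the exterior of $K$ is strongly irreducible, since a weak reduction would make $K$ trivial.
So for a $(2,0)$-splitting this is Scharlemann's no-nesting lemma \cite[Lemma 2.2]{S2}.
For a $(1,1)$-splitting, tube $G$ along one arc of $K$, apply that lemma, and move the resulting disk off the tube.
\end{proof}

\section{Balanced position}\label{sec:balanced}

Fix a $(1,1)$-splitting $H$. In this section $G$ is either a regular $(2,0)$-splitting of a non-toral knot $K$,
or a $(1,1)$-splitting of a hyperbolic knot $K$ which is not $2$-bridge.
In both cases we denote the sides of $G$ by $W_1,W_2$.
The surface $G$ is strongly $K$-irreducible, and $\chi(G-K)=-2$.
Euler characteristics will be taken with the punctures removed.

\begin{definition}
$G$ is {\it balanced\/} if it is transverse to $H$ and $\Gamma=G\cap H$ satisfies the following.
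\begin{enumerate}
\item[(B1)] No loop of $\Gamma$ bounds a disk disjoint from $K$ in $V_1$, $V_2$, $W_1$ or $W_2$.
\item[(B2)] No loop of $\Gamma$ bounds a meridional disk of $G$, except that one loop may do so if $G$ has genus two.
\item[(B3)] $\chi(G\cap V_1)=\chi(G\cap V_2)=-1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:balanced}
$G$ is isotopic to $H$ or to a balanced surface.
\end{proposition}

\begin{proof}
{\it Step 1: labels.}
Let $f\colon S^3\to[0,1]$ be a height function whose extreme levels are cores of $V_2$ and $V_1$, touching $K$,
and whose other levels $H_r$ are parallel copies of $H$ in $(S^3,K)$. We identify each $H_r$ with $H$.
Arrange that the punctures of $G$, if any, are centers of $f|_G$.
A {\it level loop\/} is a non-singular component of a level set of $f|_G$.
Give a position of $G$ the label $j$ if some level loop bounds a c-disk of $G$ in $W_j$.
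Each label is an open condition, and no position has both labels.

Shrinking a compressing disk in $W_j$ to a small horizontal disk gives a position with label $j$.
So there is an isotopy $G_\lambda$, fixed near $K$, from a position with label $1$ to one with label $2$.
Make it generic, as in \cite{RS}. Then $f|_{G_\lambda}$ is a Morse function with saddles at distinct levels,
except at finitely many $\lambda$. At each of these there is one birth or death, or one pair of saddles at the same level.

{\it Step 2: essential saddles.}
Call a saddle {\it essential\/} if none of the three level loops around it is trivial in $G$.
Suppose that no level loop bounds a compressing disk of $G$. Let $v$ be an essential saddle which is alone at its level,
and let $H_r$ lie just above or just below $v$.
We claim that $G\cap H_r$ satisfies (B1) after the loops trivial in both surfaces are removed by an isotopy.

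A level loop which is non-trivial in $G$ bounds no disk in $V_1-t_1$ or $V_2-t_2$.
This follows from Lemma \ref{lem:nesting} for essential loops, and from linking numbers for peripheral ones.
So the three loops around $v$ bound a pair of pants in $H-K$ with no trivial boundary loop.
Suppose that some loop of $G\cap H_r$ is trivial in $G$ but not in $H$.
An innermost such loop in $G$ bounds a compressing disk of $H$, and it misses this pair of pants.
Either it is parallel to one of the three loops, or it is some $m_i$ and one of the three loops is separating and essential.
In both cases one of the three loops bounds a compressing disk of $H$.
This contradiction proves the claim.

If some non-exceptional $G_\lambda$ has no label, it has exactly two essential saddles, since $\chi(G)=-2$.
Take $H_r$ between them and next to one of them. Then (B1)--(B3) hold, and we are done.

{\it Step 3: two saddles at one level.}
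Otherwise there is an exceptional $\lambda_0$ with label $1$ just before it and label $2$ just after it.
The position $G_{\lambda_0}$ has no label. Let $e_1,e_2$ be level loops giving the two labels.
They cannot be made disjoint, and they are not isotopic to level loops of $G_{\lambda_0}$.
Hence two saddles of $G_{\lambda_0}$ lie on one component $\Lambda$ of a level set.
Let $Z$ be a neighborhood of $\Lambda$ in $G$ bounded by level loops.
The two orders of the saddles give two smoothings $E_1\supset e_1$ and $E_2\supset e_2$ of $\Lambda$ at the intermediate level.
They cross once along each edge of $\Lambda$ joining the two saddles, and there are two or four such edges.
This leaves two possibilities.
\begin{enumerate}
\item[($\alpha$)] $Z$ is a four-holed sphere. The loops $e_1,e_2$ meet in two points, or they meet in four points and are homologous in $G$.
\item[($\beta$)] $Z$ is a two-holed torus, with one boundary loop $x_+$ above $\Lambda$ and one, $x_-$, below.
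Each $E_j$ consists of two loops $e_j,e_j'$, and each loop of $E_1$ meets each loop of $E_2$ once.
\end{enumerate}

{\it Step 4: $G$ has genus two.}
In case ($\beta$), $G$ would be meridionally stabilized or weakly $K$-reducible. So ($\alpha$) holds.
All loops of $\bdd Z$ are essential, since $e_1$ and $e_2$ cannot be made disjoint. Thus $G-Z$ consists of two annuli.
If $e_1$ bounded a compressing disk in $W_1$, one of these annuli would miss $\tau$.
Level loops are toral, so Lemma \ref{lem:handlebody}(1) would give $G_{\lambda_0}$ a label.
Hence $e_1$ bounds a meridional disk.
Just before $\lambda_0$ both saddles are essential, and $e_1$ is the only loop at a level between them which bounds a c-disk.
Step 2 now gives a balanced position.

{\it Step 5: $G$ is a torus.}
Consider case ($\alpha$). The algebraic intersection of $e_1$ and $e_2$ is zero, so at least one of them is separating,
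and so surrounds a shadow. If both are separating, the two shadows have disjoint interiors.
If only one is, the other loop meets its shadow once.
Both contradict Lemma \ref{lem:strong}, applied to $G$. So ($\beta$) holds.
By Lemma \ref{lem:strong}(2), no loop of $E_1\cup E_2$ bounds a compressing disk of $G$.
By Lemma \ref{lem:nesting}, none of them bounds a disk in $V_i-t_i$.

Each of $x_\pm$ bounds a disk in the torus $G$. Suppose that one of the disks contains both punctures.
Then it contains one essential saddle of $G_{\lambda_0}$, at a level different from that of $\Lambda$.
A level next to this saddle, on the side of $\Lambda$, gives a balanced position by Step 2.

So suppose that $x_\pm$ are both peripheral in $G$.
Then $x_\pm,e_1,e_2$ have odd linking number with $K$, while $e_1',e_2'$ have even linking number.
Let $Z'$ be a neighborhood of $\Lambda$ in its level torus. Its boundary is $x_+\cup x_-$ or $E_1\cup E_2$,
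according as the two tangencies have the same sign or not.

In the first case a small isotopy makes $G$ contain $Z'$.
Both $G-Z'$ and $H-Z'$ are pairs of once-punctured disks.
Every further intersection loop is trivial in both surfaces or peripheral in both,
and innermost disks of $G$ are $\bdd$-parallel in $V_1$ or $V_2$. Pushing these across $H$ shows that $G$ is isotopic to $H$.

In the second case $Z'$ is a four-holed sphere with no trivial boundary loop.
By the linking numbers, $e_1,e_2$ are peripheral in $H$, and $e_1',e_2'$ are parallel and non-separating.
Both $x_\pm$ are homologous to $e_1'$ in $H$.
Consider the once-punctured disk of $G$ bounded by $x_+$. Its other loops at the level of $x_+$ miss $Z'$,
so in $H$ they are trivial, peripheral or parallel to $e_1'$.
One parallel to $e_1'$ would have even linking number and so be trivial in $G$.
An innermost such loop would make $e_1'$ bound a disk in some $V_i-t_i$, so there is none.
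Therefore $x_+$ is null-homologous in $V_1$. Likewise $x_-$ is null-homologous in $V_2$.
This is impossible for a non-separating slope on a Heegaard torus of $S^3$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $G$ be balanced, with $|\Gamma|$ as small as possible.
\begin{enumerate}
\item Either $\Gamma$ contains an odd number of loops which are separating and essential in $H$,
or it contains two non-parallel non-separating loops of $H$, each in an odd number of parallel copies.
\item The components of $G-\Gamma$ and $H-\Gamma$ are incompressible.
None of them is a $\bdd$-parallel annulus or once-punctured disk.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (B3), $|\Gamma|+|G\cap t_1|$ is odd.
Let $\delta$ be a shadow of $t_1$. Then $|G\cap t_1|\equiv|\Gamma\cap\delta|\pmod2$,
so an odd number of loops of $\Gamma$ meet $\delta$ evenly.
Peripheral loops meet $\delta$ oddly, and separating essential loops meet it evenly.
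Of two non-parallel non-separating loops, exactly one meets it evenly.
The total number of non-separating loops is even, and (1) follows.

(2) By (1) and (B3), every component has $\chi\ge-1$. So a compression would contradict (B1).
A region of parallelism as in the statement has cyclic fundamental group in the complement of $K$.
Hence any other component inside it is again a parallel annulus or once-punctured disk.
An isotopy across an innermost such region reduces $|\Gamma|$ and preserves (B1)--(B3).
\end{proof}

\section{When $G$ is a $(2,0)$-splitting}\label{sec:20}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
For the trivial knot and torus knots the theorem follows from the classifications in \cite{BRZ,M,Mo},
as observed in \cite{GH1}. So let $K$ be non-toral and $G$ regular.
We show that $W_1$ is isotopic to some $W(a,i)$.

Take $G$ as in Lemma \ref{lem:minimal}.
No component of $H\cap W_1$ is an unpunctured annulus.
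Indeed, if one boundary loop of such an annulus bounded a meridional disk, so would the other, contrary to (B2).
So the annulus would be $\bdd$-parallel by Lemma \ref{lem:handlebody}(2).
An innermost loop which is peripheral in $H$ bounds a meridional disk in $W_1$.
By (B2) and Lemma \ref{lem:handlebody}(3), $\Gamma$ therefore has at most one such loop.
Both punctures of $H$ lie in $W_1$. Hence Lemma \ref{lem:minimal}(1) leaves only two cases.

\medskip
{\bf Case 1.} {\it $\Gamma$ is a single separating loop, with $P\subset W_1$ and $T\subset W_2$.}

Each $G_i=G\cap V_i$ is a one-holed torus. Put $U_i=W_1\cap V_i$.
The surface $P$ is $\bdd$-compressible in $W_1-K$ \cite[Lemma 3.10]{GHY}, and $T$ is $\bdd$-compressible in $W_2$.
So some $G_i$ is $\bdd$-compressible inside $U_i$, and some $G_i$ is $\bdd$-compressible outside $U_i$.
Each $G_i$ is $\bdd$-compressible on at least one side.
Thus we can choose the indices so that $G_j$ is $\bdd$-compressible inside $U_j$, and $G_i$ outside $U_i$.
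By Lemma \ref{lem:sep}(2), $U_j$ is tubular, so $W_1$ is isotopic to $U_i\cup N(t_j)$.
Also $U_i$ is isotopic to $V_i$ or to some $Y_i(a)$. As $G$ is regular, the latter holds, and we are done.

\medskip
{\bf Case 2.} {\it $\Gamma=a\cup a'\cup e$, where $a,a'$ are non-parallel and non-separating, $R\subset W_1$,
and $e\subset R'$ bounds a once-punctured disk $\sigma\subset R'$.}

The loop $e$ is the exception allowed in (B2). Neither $a$ nor $a'$ is parallel to it in $G$.
By Lemma \ref{lem:annulus} and (B3), each $G\cap V_i$ is a pair of pants.
Let $U$ be $W_1$ cut along $\sigma$. It is a knotted solid torus which meets $K$ in a trivial arc.
Put $U_i=U\cap V_i$.
Lemma \ref{lem:punctured} applies to $R$ in $U$, and to $\bdd U\cap V_i$ in $V_i$.
Its hypothesis holds inside $U$ by (B1) and (B2), and outside $U$ by (B1) and Lemma \ref{lem:handlebody}(3).

The toral loop $a$ has winding number at most one in $U$. So one of $U_1,U_2$ is a product, say $U_2$,
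and $U$ is isotopic to $U_1$. Now apply the lemma in $V_1$.
The piece $V_1-U_1$ is not a product, since $U$ is knotted. The piece $U_1$ is not outer, by the winding number.
If $U_1$ is inner, then $W_1$ is isotopic to $W(a',1)$ after renaming the loops, and we are done.

It remains to treat the case where $U_1$ is also a product. Then $W_1=N(R\cup K)$, and $w_1(a),w_2(a)\ge2$ since $U$ is knotted.
The pair of pants $R'-\sigma$ is $\bdd$-compressible in $W_2$, say along a disk $\Delta\subset V_1$.
Identify $W_2\cap V_1$ with the handlebody $X=V_1-N(t_1)$. Then $e$ is a meridian of $t_1$,
and $\Delta$ is an essential disk of $X$ which meets $a\cup a'\cup e$ in exactly two points.
We claim that, up to renaming $a$ and $a'$, some shadow of $t_1$ crosses $a$ once and misses $a'$.

The two points cannot lie on $a$ and $a'$, for then $\bdd\Delta=m_1$ and $w_1(a)=1$.
If they lie on $a$ and $e$, then $\Delta$ extends to a canceling disk with the required shadow.
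If both lie on $a$, then $\Delta$ is a compressing disk of $H$ missing $a'$. It is separating, and it surrounds the required shadow.
Suppose that both lie on $e$. The loops $a,a'$ miss $\Delta$ and are independent in $H_1(X)$.
So $\Delta$ cuts $X$ into two solid tori, one carrying $a$ and the other $a'$, with winding numbers $k,k'\ne0$.
Attaching a $2$-handle along $e$ gives
\[ \Z\cong\pi_1(V_1)\cong\langle x,y\mid x^k=y^{k'}\rangle . \]
Hence $|k|=1$, say. A meridian disk of the first solid torus then meets $a$ once, meets $e$ once and misses $a'$.
This case has been treated, so the claim holds.

Move $t_1$ onto this shadow. A neighborhood in $H$ of the union of $R$ and the shadow is the annulus $H-N(a')$.
Therefore $W_1$ is isotopic to $W(a',1)$. \qed

\section{When $G$ is a $(1,1)$-splitting}\label{sec:11}

From now on $K$ is hyperbolic and not $2$-bridge.

\begin{proposition}\label{prop:flip}
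Every $(1,1)$-splitting $G$ is isotopic to $H$ or to a flip of $H$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:flip}, the conclusion is symmetric in $G$ and $H$,
and it suffices to isotope $G$ to $H$ or to some $\bdd Y_i(a)$ with $w_i(a)\ge2$.
By Proposition \ref{prop:balanced} we may take $G$ as in Lemma \ref{lem:minimal}.
The results of Section \ref{sec:torus} apply in all four solid tori $V_i$, $W_j$. We note three facts.

First, every loop of $\Gamma$ is essential in $H$. An innermost peripheral one would be peripheral in $G$ by (B2),
and would bound a $\bdd$-parallel once-punctured disk.

Second, two loops of $\Gamma$ which are parallel in $H$ are parallel in $G$, or are both peripheral in $G$.
This follows from Lemma \ref{lem:annulus} in $W_j$ and (B2).

Third, each annulus of $G-\Gamma$ is a cap with winding number at least two.
By Lemma \ref{lem:strong}(3), no two of these annuli share a boundary loop.
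A loop bounding a meridional disk in some $V_i$ has winding numbers $0$ and $1$, so it bounds no such cap.
Hence at most one loop of $\Gamma$ is peripheral around each puncture of $G$.

The two components of $G-\Gamma$ with $\chi=-1$ lie on opposite sides of $H$.
By the third fact they are separated by exactly two non-parallel non-separating loops of $G$,
or by exactly one separating loop of $G$. Write $U_{ij}=V_i\cap W_j$, where now the indices are independent.

\medskip
{\bf Case 1.} {\it They are separated by two non-separating loops $a,a'$.}

These loops are not parallel in $H$, and a further loop would be parallel in $H$ to neither.
So $\Gamma=a\cup a'$, and both loops are non-separating in $H$.
Lemma \ref{lem:punctured} applies in each of the four solid tori.
If $U_{11}$ and $U_{22}$ are both products, or $U_{12}$ and $U_{21}$ are, then $G$ is isotopic to $H$.
Otherwise one of the four solid tori contains no product piece.
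By symmetry assume that it is $V_1$, that $U_{12}$ is its inner piece, and that $a'$ misses a shadow of $t_1$, with $w_1(a')\ge2$.

If $U_{22}$ is a product, then $W_2$ is isotopic to $U_{12}$, hence to $Y_1(a')$, and we are done.
If not, $U_{12}$ is the inner piece and $U_{22}$ the outer piece of $W_2$.
One of $a,a'$ then misses a shadow in each of these two pieces.
It is $a'$, by Lemma \ref{lem:two}, since $U_{12}$ is not a product.

Now consider $V_2$. If $U_{21}$ is a product, then $V_2$ is isotopic to $U_{22}$.
If not, $U_{22}$ is the outer piece of $V_2$, and the distinguished loop is again $a'$ by Lemma \ref{lem:two}.
In both cases $a'$ misses a shadow of $t_2$ and $w_2(a')\ge2$. This contradicts Lemma \ref{lem:strong}(3).

\medskip
{\bf Case 2.} {\it They are separated by one loop $s$.}

Let $s$ cut $G$ into a twice-punctured disk $P_G$ and a one-holed torus $T_G$.
Number the $V_i$ so that $P_G$ lies in $V_1$ near $s$.
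The other loops of $\Gamma$ are not parallel to $s$ in $H$, so they are parallel to each other.
By the three facts, either they are two parallel non-separating loops in $T_G$, or they are at most two peripheral loops in $P_G$.

{\it Subcase 2a: $s$ is non-separating in $H$.}
By Lemma \ref{lem:minimal}(1) there is exactly one other loop. It bounds a meridional disk $D\subset P_G\cap V_2$.
The annulus $P_G\cap V_1$ has winding number one, so it cuts off a product from $V_1$ by Lemma \ref{lem:punctured}.
The ball $B=V_2-N(D)$ is a trivial tangle.
The disk $P_G$ cuts the complementary ball $V_1\cup N(D)$ into two balls, one of which is a product.
Each of them is cut off from some $W_j$ by a twice-punctured disk with boundary $s$, namely $R$ or $R'$ together with a copy of $D$.
By Lemma \ref{lem:sep}(1) both are trivial tangles. So $\bdd B$ is a $2$-bridge sphere, a contradiction.

Thus $s$ is separating in $H$. No loop of $\Gamma$ is then peripheral in $G$.
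Such a loop would lie in $T$ and bound a meridional disk in $V_2$ disjoint from $T_G$,
whereas $T_G\subset V_2$ would separate $T$ from $t_2$.

{\it Subcase 2b: $\Gamma$ consists of $s$ and two copies of a non-separating loop $a$.}
Here $G\cap V_1$ consists of $P_G$ and a cap $A$ with $w_1(a)\ge2$, and $G\cap V_2$ is a pair of pants.
As $a$ misses a shadow of $t_1$, it bounds no c-disk in $V_2$.
By Lemmas \ref{lem:pants} and \ref{lem:strong}(3), the pair of pants is $\bdd$-parallel.
If the side of $P_G$ containing $T$ were tubular, then $A$ would be an incompressible annulus in $T\times[0,1]$
with boundary in $T$, and so would be $\bdd$-parallel.
By Lemma \ref{lem:sep}(1), $P_G$ is therefore parallel to $P$. So $G$ is isotopic to $\bdd Y_1(a)$.

{\it Subcase 2c: $\Gamma=s$.}
Number the $W_j$ so that $P\subset W_1$. Then $U_{11}$ is a trivial tangle by Lemma \ref{lem:sep}(1).
Suppose that $U_{12}$ and $U_{21}$ are both tubular.
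The exterior of the two strings in the ball $S^3-U_{11}$ is then homeomorphic to the handlebody $V_2-N(t_2)$.
Filling in one string gives a copy of $V_2$, and filling in the other gives a copy of $W_2$.
By Gordon's theorem this tangle is trivial, and $K$ is $2$-bridge, a contradiction.

By symmetry we may thus assume that $U_{21}$ is not tubular.
Lemma \ref{lem:sep}(1) in $W_1$ shows that $U_{11}$ is a product, so $W_1$ is isotopic to $U_{21}$.
Lemma \ref{lem:sep}(2) in $V_2$ shows that $U_{21}$ is isotopic to $V_2$ or to some $Y_2(a)$ with $w_2(a)\ge2$.
\end{proof}

\section{Counting the splittings}\label{sec:count}

\begin{lemma}\label{lem:criterion}
Let $a$ miss a shadow of $t_i$, with $w_1(a),w_2(a)\ge2$.
Then $\bdd W(a,i)$ is a $(2,0)$-splitting if and only if {\rm(i)} or {\rm(ii)} of Theorem \ref{thm:list} holds.
\end{lemma}

\begin{proof}
The complement of $W(a,i)$ is the union of $X=V_j-N(t_j)$ and a solid torus along the incompressible annulus $N(a)$.
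This annulus has winding number at least two in the solid torus.
So the union is a handlebody if and only if a disk of $X$ meets $a$ once,
that is, if and only if $X$ with a $2$-handle attached along $a$ is a solid torus.
The latter manifold is the exterior of the $(1,1)$-knot in a lens space obtained by replacing $m_i$ with $a$.
By \cite[Theorem C]{Hy1}, a $(1,1)$-knot has solid torus exterior if and only if the meridian missing the arc on one side
crosses some shadow of the arc on the other side exactly once. This is (i) or (ii).
\end{proof}

We now use a planar model. It is related to the braid description of $(1,1)$-knots in \cite{CM2}.
Write $H=\R^2/\Z^2$ with $p=0$, so that $m_1$ has vertical slope and $m_2$ horizontal slope.
A loop $a$ of primitive slope $u=(u_x,u_y)$ has $w_1(a)=|u_x|$ and $w_2(a)=|u_y|$.
Let $\mathcal X$ be the metric completion of the universal cover of $\R^2-\Z^2$.
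We call the added points {\it vertices}.
The lines of slope $u$ through $\Z^2$ lift to disjoint trees in $\mathcal X$, the {\it $u$-trees}.
They cut $\mathcal X$ into {\it $u$-strips}, and the dual graph of this decomposition is a tree.
Two closed $u$-strips meet in at most one edge.

A point of $\mathcal X$ other than a vertex records a way of dragging $q$ in $H-p$.
This identifies the non-separating loops of slope $u$ in $H-\{p,q\}$ with the $u$-trees.
Disjoint loops correspond to trees bounding a common strip; compare \cite[Theorem 7.1]{KLS}.
It also identifies the arcs from $p$ to $q$ with the vertices: near a vertex, the corresponding arc is short and straight.
Write $L_a$ for the tree of $a$, and $L_i$ for that of $m_i$. Straight representatives give the following dictionary.
\begin{itemize}
\item An arc misses $a$ if and only if its vertex lies on $L_a$. So the shadows of $t_i$ are the vertices of $L_i$.
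\item An arc crosses $a$ once if and only if its vertex lies on the far side of a strip adjacent to $L_a$.
\item Two arcs have disjoint interiors if and only if their vertices are joined by a segment with no vertex in its interior.
\end{itemize}

A simple closed polygon in $\mathcal X$ bounds a flat disk with no vertex in its interior.
Where the polygon runs along a tree, its angles are positive multiples of $\pi$.
By the Gauss--Bonnet formula, trees of different slopes meet in at most one point.
For the same reason, three such trees meeting pairwise in three distinct points bound a Euclidean triangle,
with no lattice point in its interior.

Call a loop $a$ {\it $i$-admissible\/} if it misses a shadow of $t_i$, if $w_i(a)\ge2$,
and if either $\bdd Y_i(a)$ is a flip or $\bdd W(a,i)$ is a regular $(2,0)$-splitting.
In the second case $w_j(a)\ge2$, since $Y_i(a)$ is knotted.
We state the next three lemmas for $i=2$. Their counterparts for $i=1$ hold by symmetry.

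\begin{lemma}\label{lem:first}
Let $a$ be $2$-admissible, and let $o_a$ be the vertex $L_a\cap L_2$.
Then $L_a$ meets $L_1$ in a point $z_a$. Let $o_aJ_a$ be the first edge of $L_a$ on the way from $o_a$ to $z_a$.
This edge misses $L_1$, and $J_a$ lies in no closed vertical strip adjacent to $L_1$.
\end{lemma}

\begin{proof}
If $a$ gives a flip, $z_a$ is a vertex, and each edge of $L_a$ crosses one vertical strip.
By Lemma \ref{lem:strong}(2), the path from $o_a$ to $z_a$ has at least three edges.

Suppose that $a$ gives a regular splitting.
In case (i), the vertical segment from a vertex $o'$ of $L_1$ across a strip adjacent to $L_a$ ends at $z_a$.
In case (ii), an edge of $L_a$ crosses $L_1$ at $z_a$ and has an endpoint at horizontal distance one from $z_a$.
In both cases $z_a$ is not a vertex.
Note that $W(a,2)$ is a neighborhood of the union of $K$ and the arc $J_a$.
If $J_a$ lay in a vertical strip adjacent to $L_1$, this arc would cross $m_1$ once.
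Its union with $t_1$ would be a core of $V_1$, and the splitting would not be regular.
Finally suppose that $z_a$ lies on $o_aJ_a$. In case (ii), the shadow $o_a$ would cross $m_1$ once.
In case (i), the shadows $o_a$ and $o'$ would have disjoint interiors. Both contradict Lemma \ref{lem:strong}.
\end{proof}

Suppose that a Euclidean triangle has its base on $L_1$ and a side on $L_a$ containing $J_a$.
Develop it in the plane, and let $x$ be the signed distance from the line of its base.
Then $x(J_a)\ge2$ by Lemma \ref{lem:first}. We use this notation in the next two proofs.

\begin{lemma}\label{lem:same}
All $2$-admissible loops $a$ have the same vertex $o_a$.
\end{lemma}

\begin{proof}
By strong $K$-irreducibility, $L_1$ meets neither $L_2$ nor any horizontal tree adjacent to it.
So every geodesic from $L_2$ to $L_1$ begins by crossing the same two horizontal strips $S_1,S_2$.
As $w_2(a)\ge2$, the edge $o_aJ_a$ crosses both, and passes through the interior of the edge $S_1\cap S_2$.

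Suppose that $o_a\ne o_b$. Choose lattice coordinates $(\xi,d)$, where $d$ is the vertical distance from $L_2$,
so that $o_a=(0,0)$, $o_b=(\ell,0)$ with $\ell\ge1$, and $S_1\cap S_2=[0,1]\times\{1\}$.
The two edges lie on lines $\xi=\alpha d$ and $\xi=\ell-\beta d$, where $0<\alpha<1$ and $\ell-1<\beta<\ell$.
They cross before reaching $J_a$ and $J_b$.
Indeed, for $\ell\ge2$ they cross at $d<2$, and for $\ell=1$ they cross inside the strip $0<\xi<1$.
So $L_a$, $L_b$ and $L_1$ bound a Euclidean triangle whose sides contain $J_a$ and $J_b$.

Let $h_a,h_b\ge2$ be the $d$-coordinates of $J_a,J_b$. The numbers $\alpha h_a$ and $\beta h_b$ are positive integers.
The horizontal neighbors of $J_a$ and $J_b$ in the lattice have $x\ge1$, and are not interior to the triangle. Therefore
\[ (\alpha+\beta)h_a-\ell\le1,\qquad (\alpha+\beta)h_b-\ell\le1 . \]
If $\ell\ge2$, then $\beta h_a>\ell$, and the first inequality fails. So $\ell=1$.
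Then $\alpha h_a=\beta h_b=1$, $\beta h_a\le1$ and $\alpha h_b\le1$.
Thus $h_a=h_b=h$, $J_a=(1,h)$ and $J_b=(0,h)$.

Interchanging $a$ and $b$ and replacing $\xi$ by $1-\xi$ if necessary, we have $x=r+\xi-n(d-h)$ with integers $n$ and $r\ge2$.
The lattice point $(1,h+1)$ lies between the two lines, so it has $x\le0$. Hence $r<n$.
Now $w_1(b)=nh+1$, so $b$ does not give a flip.
The edge of $L_b$ through $z_b$ has endpoints at $x=r$ and $x=r-nh-1$. Neither value is $\pm1$, so (ii) fails.
The point $z_b$ has $d=h+rh/(nh+1)$. Condition (i) would put it at distance $1/(nh+1)$ from a vertex of $L_1$.
This fails because $1<rh<nh$, and we have a contradiction.
\end{proof}

\begin{lemma}\label{lem:pair}
There are at most two $2$-admissible loops. If there are two, both give regular splittings.
Moreover, for one of them, say $b$, there is a $1$-admissible loop $b'$ such that $W(b',1)$ is isotopic to $W(b,2)$,
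$w_1(b')<w_1(b)$ and $w_2(b')<w_2(b)$.
\end{lemma}

\begin{proof}
The trees of two such loops $a,b$ bound with $L_1$ a Euclidean triangle with apex $o=o_a=o_b$.
If there were three loops, the vertex $J$ of the middle one would be interior to the triangle of the other two.

Put $u=J_a-o$ and $u'=J_b-o$. The triangle $oJ_aJ_b$ contains no other lattice point, so $u,u'$ is a basis of $\Z^2$.
Let $\alpha=w_1(a)\le\beta=w_1(b)$, and let $r=x(J_b)\ge2$.
The point $o+u+u'$ lies between the two sides, so $r-\alpha\le0$.
If $r=\alpha$, this point is a vertex of $L_1$ joined to $o$ by a segment, contrary to Lemma \ref{lem:strong}(1).
As $\alpha$ and $\beta$ are coprime, we get $2\le r<\alpha<\beta$. In particular neither loop gives a flip.

The edge of $L_b$ through $z_b$ has endpoints at $x=r$ and $x=r-\beta\le-2$. So $b$ satisfies (i) and not (ii).
Thus $L_1$ has a vertex $o'=J_b\pm u+ku'$, with $k\in\Z$, across a strip from this edge.
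The equation $x(o')=0$ forces $o'=J_b+u'-u$.
The arc $J_b$ has interior disjoint from the shadow $o$, and also from the shadow $o'$.
So both $W(b,2)$ and $W(b',1)$ are neighborhoods of the union of $K$ and this arc,
where $b'$ is the loop whose tree contains the segment $o'J_b$.
It has slope $u'-u$, so $w_1(b')=\beta-\alpha$.
From $\alpha w_2(b)-\beta w_2(a)=\pm1$ we get $w_2(b)>w_2(a)$. So $w_2(b')=w_2(b)-w_2(a)<w_2(b)$.
\end{proof}

\begin{lemma}\label{lem:oneflip}
A $1$-admissible loop and a $2$-admissible loop cannot both give flips.
\end{lemma}

\begin{proof}
Let $a_i$ be an $i$-admissible loop giving a flip, for $i=1,2$.
Let the path between $L_1$ and $L_2$ in its tree have $k_i$ edges. By Lemma \ref{lem:first}, $k_i\ge3$.
Let $h$ be the number of horizontal strips which separate $L_2$ from $L_1$.
The path of $a_1$ crosses $k_1$ horizontal strips, and one of them is crossed by $L_1$. So $h\le k_1-1$.

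Follow the path of $a_2$ from $L_2$. Its first $k_2-1$ edges cross at least $2(k_2-1)$ horizontal strips.
If $L_1$ crosses one of these strips, that strip contains an edge common to the last two vertical strips along the path.
This happens for at most one of them, and the others separate $L_2$ from $L_1$.
Hence $k_1-1\ge h\ge2(k_2-1)-1$. By symmetry $k_2-1\ge2(k_1-1)-1$.
Adding gives $k_1+k_2\le4$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorems \ref{thm:flip} and \ref{thm:list}.}
Theorem \ref{thm:flip} follows from Proposition \ref{prop:flip} and Lemmas \ref{lem:pair} and \ref{lem:oneflip}.
It shows that the meridionally stabilized splittings are those in (a).
By Section \ref{sec:20}, a regular splitting is some $\bdd W(a,i)$, and $w_1(a),w_2(a)\ge2$ by (\ref{eq:knotted}).
Lemma \ref{lem:criterion} completes the list.

It remains to count the regular splittings. They come from admissible loops, of which there are at most two for each $i$.
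If there are two for some $i$, Lemma \ref{lem:pair} identifies the splitting of one of them with that of a $j$-admissible loop.
If there are two for both values of $i$, we get two such identifications.
They concern different pairs of loops, by the inequalities in Lemma \ref{lem:pair}.
So in all cases there are at most two regular splittings.

If an $i$-admissible loop gives a flip, it is the only $i$-admissible loop.
By Lemma \ref{lem:pair} there is then at most one $j$-admissible loop giving a regular splitting.
The number of tunnels is thus at most $4+1$ if $H$ has a flip, and at most $2+2$ if it has none. \qed

\section{Examples}

The model of Section \ref{sec:count} gives a recipe for the splittings in Theorem \ref{thm:list}(b).
Fix a primitive vector $u$ with $|u_x|,|u_y|\ge2$.
Start at a vertex of $\mathcal X$ and follow one segment with primitive displacement $v$.
Then follow any edge path in a $u$-tree $L_a$.
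Let $L_1$ be the vertical tree through the first vertex, and $L_2$ the horizontal tree through the last.
These determine a $(1,1)$-knot. Condition (i) holds if $\det(u,v)=\pm1$, and condition (ii) holds if $v=(\pm1,0)$.
In either case $\bdd W(a,2)$ is a $(2,0)$-splitting.
Up to interchanging $V_1$ and $V_2$, every regular tunnel of a hyperbolic $(1,1)$-knot arises in this way.

The first family is that of the splitting constructions of \cite{CM3,CM4}.
When the edge path is a single edge, the knot is a twisted band sum of torus knots of slopes $v$ and $u$ on concentric tori.
By \cite{CM3}, the example in \cite{GH1} is of this form, with torus knots of types $(2,3)$ and $(3,4)$ up to mirror image.

Two loops as in Lemma \ref{lem:pair} can be seen in the triangle with corners $(0,0)$, $(0,1)$ and $(7,12)$.
Its interior lattice points are $(1,2)$, $(2,4)$ and $(4,7)$.
Take the path from $(0,0)$ through $(1,2)$ and $(4,7)$ to $(7,12)$, passing just above the two middle points.
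It gives the same trees $L_1,L_2$ as the path from $(0,1)$ through $(2,4)$ to $(7,12)$, passing just below the middle point.
So this knot has loops of slopes $(3,5)$ and $(5,8)$ which miss the same shadow of $t_2$, and both satisfy (i).

\end{document}
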